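\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sn}{\hfill$\square$}

\begin{document}

\title[Stable surfaces for integrands uniformly close to the area]
{On the stable Bernstein problem for elliptic integrands which are uniformly close to the area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider complete, two-sided, stable critical hypersurfaces of an anisotropic area $\int F(\nu)$. With no assumption on their area growth, they were known to be flat only under restrictions on the second derivatives of $F$. We show that in $\R^3$ the elliptic integrands for which the stable Bernstein theorem holds form an open set for uniform convergence. In particular, the theorem holds in a $C^0$-neighbourhood of the area, whatever the ellipticity ratio. In $\R^4$ and $\R^5$, we prove it for integrands which are $C^0$-close to the area and satisfy an arbitrary, prescribed ellipticity bound. The main tools are a degree argument, which gives the convergence of the normals without uniform ellipticity, and the use of variations which do not turn the tangent planes.
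\end{abstract}

\maketitle

\section{Introduction}

This article deals with the critical points of the functional
\begin{equation}\label{energy}
\int_\Sigma F(\nu)\; ,
\end{equation}
where $\Sigma$ is an oriented hypersurface immersed in $\R^N$ and $\nu$ is its unit normal. The integrand $F$ is smooth, positive and $1$-homogeneous, and it is elliptic: the restriction $A$ of $D^2F(\nu)$ to $\nu^\perp$ is positive definite. If $S=d\nu$ is the shape operator, $\Sigma$ is said to be \emph{$F$-minimal} when $\tr(AS)=0$, and \emph{stable} when, in addition,
\begin{equation}\label{stab}
\int_\Sigma A\nabla\varphi\cdot\nabla\varphi-\tr(AS^2)\,\varphi^2\ \geq\ 0
\qquad\hbox{for all }\varphi\in C^\infty_c(\Sigma)\; .
\end{equation}
The stable Bernstein problem asks for which $F$ every complete stable hypersurface is a hyperplane. By scaling, this amounts to asking for which $F$ stable hypersurfaces satisfy a curvature estimate which does not involve their area.

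For the area in $\R^3$, flatness is the theorem of do Carmo and Peng \cite{dCP}, Fischer-Colbrie and Schoen \cite{FS} and Pogorelov \cite{P}. For general integrands, it was obtained by Jenkins \cite{J} under an assumption on the Gauss image, and by White \cite{W} under quadratic area growth. Without such assumptions, Lin \cite{Lin} proved it when $F$ is $C^2$-close to the area. We refer to Colding and Minicozzi \cite{CM} for another approach, and to De Rosa, Halavati and Wang \cite{DHW} for a recent use of an explicit bound on the ellipticity ratio. In higher dimensions, Chodosh and Li \cite{CL2} and Li and Xia \cite{LX} treat integrands which are $C^4$-close to the area. The work closest to ours is \cite{O}, where the stable Bernstein property is shown, by compactness, to be open in the $C^2$ topology.

Our purpose is to replace closeness of the second derivatives by closeness of the integrands themselves. In $\R^3$, we prove that the property is open in the $C^0$ topology (Theorem~\ref{main}). There is therefore an absolute constant $\delta_0>0$ such that it holds as soon as $|F-1|<\delta_0$ on the unit sphere. The ellipticity ratio may be arbitrarily large, and the Wulff shape may be as close as one wishes to a suitable polyhedron. In $\R^4$ and $\R^5$, we obtain the same conclusion near the area, with a neighbourhood which depends on an arbitrary ellipticity bound (Theorem~\ref{high}). These results concern perturbations: they do not decide the question for an arbitrary integrand in $\R^3$.

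We argue by blow-up. Suppose that $F_k\to F$ uniformly and that each $F_k$ has a non-flat, complete, stable surface. We rescale this surface near a point where its normal turns almost as fast as anywhere else, and we try to obtain in the limit a non-flat, complete, stable surface for $F$.

Two difficulties arise. The first is that the limit could be flat, since the equations have no common ellipticity constant and the De Giorgi--Nash estimates are not available to control the normals. We overcome it by a degree argument which is specific to two variables. The second is that (\ref{stab}) involves $D^2F_k$, which neither converges pointwise nor stays bounded. Here we use variations which, to first order, move every tangent plane parallel to itself. For them, the second variation contains no derivative of the integrand at all.

Section~\ref{plane} contains the convergence result for gradients, and Section~\ref{three} applies it to stable surfaces in $\R^3$. Examples and the limits of the method are discussed in Section~\ref{examples}. The last section treats $\R^4$ and $\R^5$.

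\section{The convergence of gradients in a plane domain}\label{plane}

In this section, $D$ is an open disc of $\R^2$ and we consider smooth solutions $u_k$ of
\begin{equation}\label{eq}
\dv\bigl(Df_k(Du_k)\bigr)=0\quad\hbox{in }D\; .
\end{equation}
We make two assumptions.

\medskip
\noindent (H1) The functions $f_k$ and $f$ are smooth on $\R^2$, with positive definite Hessians, and $f_k\to f$ locally uniformly.

\medskip
\noindent (H2) The functions $u_k$ and $Du_k$ are bounded in $D$, uniformly in $k$.

\begin{thm}\label{C1}
Under {\rm (H1)--(H2)}, a subsequence of $(u_k)$ converges in $C^1_{loc}(D)$ to a smooth solution $u$ of $\dv(Df(Du))=0$.
\end{thm}

Let us comment on (H1). By convexity, it implies that $Df_k\to Df$ locally uniformly. But it gives no bound on $D^2f_k$, either from above or from below.

Topological arguments in the plane are a known substitute for uniform ellipticity: see De Silva and Savin \cite{DS}. The one below pairs a solution with its stream function, a classical device for which we refer to Alessandrini and Nesi \cite{AN}, and then imitates Hurwitz's theorem. We denote by $J$ the rotation of angle $\pi/2$.

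\medskip
\noindent{\bf Proof of Theorem~\ref{C1}.} There are two steps.

\smallskip
\noindent{\bf Step 1: the limit equation.} This is Minty's argument \cite{Mi}, and it is valid in any dimension. The fields $\sigma_k:=Df_k(Du_k)$ are uniformly bounded and divergence free. Along a subsequence, $u_k\to u$ uniformly, while $Du_k\rightharpoonup Du$ and $\sigma_k\rightharpoonup\sigma$ weakly-$*$ in $L^\infty$, with $\dv\sigma=0$. For $\eta\in C_c^\infty(D)$,
$$
\int\eta\,\sigma_k\cdot Du_k=-\int u_k\,\sigma_k\cdot D\eta\ \longrightarrow\ -\int u\,\sigma\cdot D\eta=\int\eta\,\sigma\cdot Du\; .
$$
For each constant vector $q$, we can therefore pass to the limit in the inequality $(\sigma_k-Df_k(q))\cdot(Du_k-q)\geq0$. Using a countable dense set of vectors, we find that, for almost every $x$,
$$
(\sigma(x)-Df(q))\cdot(Du(x)-q)\geq0\quad\hbox{for all }q\; .
$$
Taking $q=Du(x)-t\zeta$ with $\zeta$ arbitrary and letting $t\downarrow0$ gives $\sigma=Df(Du)$. Thus $u$ is a Lipschitz weak solution of the limit equation. It is smooth by the De Giorgi--Nash and Schauder theories \cite{GT}.

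\smallskip
\noindent{\bf Step 2: the gradients.} We need the following lemma, whose proof is postponed.

\begin{lemma}\label{index}
Let $a$ be a smooth field of positive definite symmetric matrices in $D$. Let $w,w^*$ be smooth functions such that $Dw^*=JaDw$, with $w$ not constant, and set $\Phi=(w,w^*)$. Every $z\in D$ is isolated in $\Phi^{-1}(\Phi(z))$, and the local degree of $\Phi$ at $z$ is at least $1$. If $Dw(z)=0$, this degree is at least $2$, and $D^2w\neq0$ in a punctured neighbourhood of $z$.
\end{lemma}

Let $v_k$ and $v$ be the functions which vanish at the centre of $D$ and satisfy $Dv_k=J\sigma_k$ and $Dv=JDf(Du)$. They exist because these fields are curl free. By Step~1, $v_k\to v$ uniformly.

If $Du_k$ does not converge locally uniformly to $Du$, there are, along a subsequence, points $x_k\to x_0\in D$ such that $p_k:=Du_k(x_k)\to p\neq Du(x_0)$. We set
$$
w_k(x)=u_k(x)-p_k\cdot x\; ,\qquad w_k^*(x)=v_k(x)-JDf_k(p_k)\cdot x\; ,
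$$
and $\Phi_k=(w_k,w_k^*)$. Then $Dw_k^*=Ja_kDw_k$, where
$$
a_k=\int_0^1D^2f_k(p_k+tDw_k)\,dt
$$
is smooth, symmetric and positive definite. Moreover $Dw_k(x_k)=0$.

The maps $\Phi_k$ converge uniformly to the smooth map
$$
\Phi(x)=\bigl(u(x)-p\cdot x,\ v(x)-JDf(p)\cdot x\bigr)\; .
$$
Its Jacobian determinant at $x_0$ is
$$
(Du(x_0)-p)\cdot\bigl(Df(Du(x_0))-Df(p)\bigr)>0\; .
$$
Hence $\Phi$ is an orientation-preserving diffeomorphism on a small closed disc $D'$ centred at $x_0$. By the continuity of the degree,
$$
\deg\bigl(\Phi_k,D',\Phi_k(x_k)\bigr)=1\quad\hbox{for large }k\; .
$$
In particular $\Phi_k$, and hence $w_k$, is not constant. By Lemma~\ref{index}, this degree is a finite sum of positive local degrees, and the one at $x_k$ is at least $2$. This contradiction proves the theorem.\sn

\medskip
\noindent{\bf Proof of Lemma~\ref{index}.} The function $w$ solves $\dv(aDw)=0$. By unique continuation \cite{HW}, a non-constant solution of such an equation cannot be constant to infinite order at a point. So $w-w(z)$ vanishes at $z$ to a finite order $m\geq1$.

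After a linear change of variables of determinant $1$, we may assume that $a(z)=c\,\mathrm{Id}$ with $c>0$. The leading term in the Taylor expansion of $w-w(z)$ is then harmonic. It is thus $\operatorname{Re}(\gamma\zeta^m)$, where $\gamma\ne0$ and $\zeta=x-z$ is viewed as a complex number. The relation $Dw^*=JaDw$ gives
$$
\bigl(w-w(z)\bigr)+\frac ic\bigl(w^*-w^*(z)\bigr)=\gamma\zeta^m+O(|\zeta|^{m+1})\; .
$$
Therefore $z$ is isolated in its fibre and the local degree is $m$. If $Dw(z)=0$, then $m\geq2$, and Taylor's formula gives $|D^2w|\geq c'|\zeta|^{m-2}$ near $z$ for some $c'>0$.\sn

\begin{remark}\label{flatpoints}\rm
On a connected $F$-minimal surface of $\R^3$ which is not contained in a plane, the zeros of $S$ are isolated. Indeed, write the surface locally as a graph and subtract the tangent plane at a point, as in Step~2. By Lemma~\ref{index}, either $S\equiv0$ near this point, or $S\ne0$ in a punctured neighbourhood of it. The set where the first case occurs is open and closed, hence empty. Moreover, $S$ is invertible wherever it is not zero, since $\tr(AS)=0$ and $A>0$.
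\end{remark}

\section{Application to Stable Surfaces in three-dimensional space}\label{three}

We first fix the notation, in any dimension. An \emph{integrand} is a function $F$ on $\R^N$ with the following properties.

\medskip
\noindent (F0) $F$ is positively $1$-homogeneous, and it is positive and smooth in $\R^N\setminus\{0\}$.

\medskip
\noindent (F1) For every unit vector $\nu$, $D^2F(\nu)$ is positive definite on $\nu^\perp$.

\medskip
Such a function is convex. We do not assume that it is even. We write $\|G-F\|$ for the maximum of $|G-F|$ on the unit sphere.

A \emph{hypersurface} is a connected, oriented manifold $\Sigma$ of dimension $N-1$, without boundary, with a smooth immersion $X:\Sigma\to\R^N$. It need not be embedded, proper or complete. Its intrinsic balls are denoted by $B(x,r)$. For $0<\theta\leq1/10$, we set
\begin{align*}
d(x)&=\sup\{r:\ \overline{B(x,r)}\hbox{ is compact}\}\; ,\\
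\rho_\theta(x)&=\sup\{r\leq d(x):\ |\nu(y)-\nu(z)|\leq\theta\hbox{ for all }y,z\in B(x,r)\}\; .
\end{align*}
Each of these functions is positive, and it is either $1$-Lipschitz or identically $+\infty$. The hypersurface is complete if and only if $d\equiv+\infty$. The property under study is the following.

\medskip
\noindent (B) Every complete, stable, $F$-minimal hypersurface is a hyperplane.

\begin{thm}\label{main}
Let $N=3$, let $F$ be an integrand which satisfies {\rm (B)}, and let $0<\theta\leq1/10$. There exist $\delta,c>0$, depending only on $F$ and $\theta$, such that the following holds for every integrand $G$ with $\|G-F\|<\delta$.

\noindent{\bf (i)} On every stable $G$-minimal surface, $\rho_\theta\geq c\,d$.

\noindent{\bf (ii)} $G$ satisfies {\rm (B)}.
\end{thm}

Since the area satisfies (B) in $\R^3$ by \cite{dCP,FS,P}, we obtain at once

\begin{cor}\label{area}
There is an absolute constant $\delta_0>0$ with the following property. If $G$ is an integrand on $\R^3$ such that $|G-1|<\delta_0$ on the unit sphere, then every complete, two-sided, stable, immersed $G$-minimal surface is a plane.
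\end{cor}

Before the proof, we write the second variation in a form which involves only first derivatives of $X$. Let $Y\in C^1_c(\Sigma;\R^N)$ and let $(e_i)$ be an oriented orthonormal tangent frame. The vector product of the $N-1$ vectors $e_i+t\,\partial_{e_i}Y$ has an expansion
$$
n_t=\nu+t\,n_1(Y)+t^2n_2(Y)+O(t^3)\; ,
$$
and the energy density of $X+tY$ is $F(n_t)$. The tangential part of $n_1(Y)$ is $-\tau(Y)$, where
$$
\tau(Y):=\sum_i(\nu\cdot\partial_{e_i}Y)\,e_i\; .
$$
Since $D^2F(\nu)\nu=0$, the second derivative of (\ref{energy}) at $t=0$ is
\begin{equation}\label{Q}
Q_F(Y)=\int_\Sigma D^2F(\nu)\tau(Y)\cdot\tau(Y)+2\,DF(\nu)\cdot n_2(Y)\; .
\end{equation}
We use the classical second variation formula (see for example \cite{CL2}): if $\Sigma$ is $F$-minimal, $Q_F(Y)$ depends only on $\varphi=Y\cdot\nu$ and equals the left-hand side of (\ref{stab}). Stability thus means that $Q_F(Y)\geq0$ for all $Y\in C_c^1$. The tangential part of $Y$ is at our disposal, and
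\begin{equation}\label{tau}
\tau(\varphi\nu+Z)=\nabla\varphi-SZ\quad\hbox{if $Z$ is tangent to $\Sigma$.}
\end{equation}

\medskip
\noindent{\bf Proof of Theorem~\ref{main}.} It relies on two lemmas. In both, $N=3$, the $F_k$ and $F$ are integrands with $\|F_k-F\|\to0$, and $X_k:\Sigma_k\to\R^3$ is an $F_k$-minimal surface with normal $\nu_k$.

\begin{lemma}\label{compact}
Assume that $X_k(x_k)=0$ and that $\rho_\theta\geq1/2$ on $B(x_k,R_k)$, with $R_k\to+\infty$. Along a subsequence, there are a complete $F$-minimal surface $X:\Sigma\to\R^3$, with bounded shape operator, and a point $x_\infty\in\Sigma$ with the following property. For each $R$ and for large $k$, there are orientation-preserving $C^1$ embeddings
$$
\Psi_k:B(x_\infty,R+1)\to\Sigma_k\; ,
$$
whose images contain $B(x_k,R)$, such that $X_k\circ\Psi_k\to X$ in $C^1$ and $\nu_k\circ\Psi_k\to\nu$ uniformly.
\end{lemma}

\begin{lemma}\label{limstab}
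In the situation of Lemma~\ref{compact}, if the $\Sigma_k$ are stable and $\Sigma$ is not a plane, then $\Sigma$ is stable.
\end{lemma}

Suppose that (i) fails for all $\delta$ and $c$. Then there are integrands $F_k\to F$, stable $F_k$-minimal surfaces $\Sigma_k$ and points $y_k\in\Sigma_k$ such that $k\rho_\theta(y_k)<d(y_k)$.

We choose better points by the usual doubling procedure. Starting from $x=y_k$, as long as $B(x,k\rho_\theta(x)/4)$ contains a point $x'$ with $\rho_\theta(x')<\rho_\theta(x)/2$, we replace $x$ by $x'$. The total displacement is less than $k\rho_\theta(y_k)/2$. We therefore stay in a compact ball, on which $\rho_\theta$ has a positive minimum, and the procedure stops at some point $x_k$. After a translation and a dilation, which preserve minimality and stability, we have $X_k(x_k)=0$ and
\begin{equation}\label{pick}
\rho_\theta(x_k)=1\; ,\qquad d(x_k)\geq k/2\; ,\qquad\rho_\theta\geq1/2\ \hbox{ on }B(x_k,k/4)\; .
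\end{equation}

Let $\Sigma$ be given by Lemma~\ref{compact}. By (\ref{pick}), for $k>4$ the oscillation of $\nu_k$ on $B(x_k,2)$ exceeds $\theta$. The oscillation of $\nu$ on $B(x_\infty,3)$ is therefore at least $\theta$, so $\Sigma$ is not a plane. By Lemma~\ref{limstab}, it is stable. This contradicts (B) and proves (i).

Now let $\Sigma$ be a complete, stable, $G$-minimal surface. By (i), $\rho_\theta\equiv+\infty$, so $|\nu-e|\leq1/10$ everywhere for some unit vector $e$. The projection of $\Sigma$ on $e^\perp$ is a local diffeomorphism which shortens lengths by a factor at most $2$. Since $\Sigma$ is complete, it is a covering map, hence a diffeomorphism. Thus $\Sigma$ is the graph of an entire function $u$ with bounded gradient. As $G$ is now fixed, each partial derivative of $u$ is a bounded entire solution of a uniformly elliptic linear equation in divergence form. It is constant by Moser's Harnack inequality \cite{GT}, which proves (ii).\sn

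\medskip
\noindent{\bf Proof of Lemma~\ref{compact}.} Let $y\in B(x_k,R_k)$. We have $d(y)\geq1/2$, and $|\nu_k-\nu_k(y)|\leq1/10$ on $B(y,1/2)$. The radii of the disc of radius $1/4$ in the tangent plane at $y$ can therefore be lifted to $\Sigma_k$. This gives a neighbourhood $U_k(y)\supset B(y,1/4)$ which $X_k$ maps diffeomorphically onto a graph over this disc, with slope at most $1/5$.

In orthonormal coordinates whose last axis is $\nu_k(y)$, the graph function solves (\ref{eq}) with $f_k(p)=F_k(-p,1)$. Let $y_k$ stay at a bounded distance from $x_k$. Along a subsequence, the coordinate frames at $y_k$ converge, and (H1)--(H2) hold. By Theorem~\ref{C1}, a further subsequence of the graphs converges in $C^1_{loc}$ to a smooth $F$-minimal graph. By interior estimates for the limit equation, its curvature over the disc of radius $1/5$ is bounded in terms of $F$ only.

It remains to glue these graphs, which is done as in the usual compactness theorems for immersions \cite{La}. The charts $U_k(y)$ are uniformly bi-Lipschitz. Hence, for given $R$ and $\e$, the ball $B(x_k,R)$ is covered by a bounded number of balls of radius $\e$. Along a subsequence, $(\Sigma_k,x_k)$ thus converges in the pointed Gromov--Hausdorff sense to a complete, locally compact length space $(\Sigma,x_\infty)$, and the $1$-Lipschitz maps $X_k$ converge to a map $X$.

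By a diagonal extraction, for each $y$ in a countable dense subset of $\Sigma$, the graphs converge along a sequence $y_k\to y$. Distances between points of $B(y_k,1/20)$ are realized by curves lying over the disc of radius $1/5$, so they converge to the distances in the limit graph. Hence $X$ maps $B(y,1/20)$ isometrically onto a ball of this graph. This makes $\Sigma$ a smooth, complete, $F$-minimal surface with bounded curvature, oriented by $\nu=\lim\nu_k$.

Finally, let $y\in B(x_\infty,R+1)$, and let $y_k\in\Sigma_k$ correspond to $y$ in the Gromov--Hausdorff approximation. For large $k$, the line $X(y)+\R\nu(y)$ meets the graph $X_k(U_k(y_k))$ transversally at exactly one point, which we write $X_k(\Psi_k(y))$ with $\Psi_k(y)\in U_k(y_k)$. The distance from $\Psi_k(y)$ to $y_k$ tends to $0$ uniformly, so $\Psi_k(y)$ does not depend on the choice of $y_k$. By the implicit function theorem, $\Psi_k$ tends to the identity in $C^1$ when read in the graph charts. This gives the stated convergences, shows that $\Psi_k$ is injective on balls of a fixed radius, and shows that its image contains $B(x_k,R)$. Two points with the same image are at a distance which tends to $0$, so $\Psi_k$ is injective for large $k$.\sn

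\medskip
\noindent{\bf Proof of Lemma~\ref{limstab}.} By Remark~\ref{flatpoints}, the set $\Sigma^*$ where $S$ is invertible has a discrete complement. Let $\varphi\in C_c^\infty(\Sigma^*)$ and set
$$
Y=\varphi\nu+S^{-1}\nabla\varphi\; .
$$
By (\ref{tau}), $\tau(Y)=0$, which means that $dY$ takes its values in $\nu^\perp$. Hence $n_2(Y)=\partial_{e_1}Y\times\partial_{e_2}Y$ is parallel to $\nu$. Since $DG(\nu)\cdot\nu=G(\nu)$, formula (\ref{Q}) becomes, for any integrand $G$,
\begin{equation}\label{form}
Q_G(Y)=\int_\Sigma\omega_G\; ,\qquad\omega_G(a,b):=2\,G(\nu)\;\nu\cdot\bigl(dY(a)\times dY(b)\bigr)\; .
\end{equation}
The $2$-form $\omega_G$ is built from the maps $\nu$ and $Y$ alone, and contains no derivative of $G$.

We transfer $Y$ to $\Sigma_k$ by matching the normals. Let $\Omega$ be an open set which contains the support of $\varphi$ and has compact closure in $\Sigma^*$. There is $r>0$ such that, for each $y\in\overline\Omega$, the Gauss map $\nu$ is a diffeomorphism from $B(y,r)$ onto a set containing a spherical cap of fixed radius centred at $\nu(y)$. For large $k$, the conditions
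$$
H_k(y)\in B(y,r)\; ,\qquad\nu(H_k(y))=\nu_k(\Psi_k(y))
$$
therefore define a $C^1$ map $H_k:\Omega\to\Sigma^*$, and $H_k$ converges uniformly to the identity. We need no bound on its derivatives. Set
$$
Y_k=Y\circ H_k\circ\Psi_k^{-1}\ \hbox{ on }\Psi_k(\Omega)\; ,\qquad Y_k=0\ \hbox{ elsewhere on }\Sigma_k\; .
$$
For large $k$, $Y\circ H_k$ has compact support in $\Omega$, so $Y_k\in C_c^1(\Sigma_k;\R^3)$.

On $\Psi_k(\Omega)$, we have $(\nu_k,Y_k)=(\nu,Y)\circ H_k\circ\Psi_k^{-1}$. The identity $\nu\cdot dY=0$ therefore gives $\nu_k\cdot dY_k=0$ exactly. So (\ref{form}) applies on $\Sigma_k$, and the form associated with $Y_k$ is the pull-back of $\omega_{F_k}$. By the stability of $\Sigma_k$,
$$
0\leq Q_{F_k}(Y_k)=\int_\Omega H_k^*\,\omega_{F_k}\; .
$$
For large $k$, $H_k$ is homotopic to the identity along short geodesics. During this homotopy, the preimage of the support of $\omega_{F_k}$ stays in a fixed compact subset of $\Omega$. As $\omega_{F_k}$ is closed, Stokes' theorem gives
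$$
0\leq\int_\Omega H_k^*\,\omega_{F_k}=\int_\Sigma\omega_{F_k}\; .
$$
The last integral tends to $\int_\Sigma\omega_F=Q_F(Y)$, because $F_k\to F$ uniformly on the sphere. Thus (\ref{stab}) holds for all $\varphi\in C_c^\infty(\Sigma^*)$.

The support of a general $\varphi\in C_c^\infty(\Sigma)$ contains only finitely many zeros of $S$. By logarithmic cut-offs around them, $\varphi$ is a limit in $H^1$ of functions in $C_c^\infty(\Sigma^*)$ supported in a fixed compact set. Hence (\ref{stab}) holds for $\varphi$.\sn

\section{Examples and Remarks}\label{examples}

We first compare Theorem~\ref{main} with the pinching conditions. Let $\lambda_-$ and $\lambda_+$ be the smallest and the largest eigenvalue of $D^2F(\nu)$ on $\nu^\perp$, over all unit vectors $\nu\in\R^3$. On an $F$-minimal surface, the Gauss curvature satisfies $K\leq0$ and $\tr(AS^2)=-K\tr A$. Stability thus implies
$$
\int_\Sigma|\nabla\varphi|^2+\alpha K\varphi^2\geq0\; ,\qquad \alpha=2\lambda_-/\lambda_+\; .
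$$
By Kawai's refinement \cite{K} of Pogorelov's argument, a complete non-compact oriented surface with $K\le0$ which satisfies this inequality for some $\alpha>1/4$ has $K\equiv0$. So (B) holds when $\lambda_+/\lambda_-<8$. By Theorem~\ref{main}, it holds in a $C^0$-neighbourhood of each of these integrands.

In any such neighbourhood the ratio is unbounded. Near the area, for instance, let $P$ be a polyhedron whose support function $h_P$ satisfies $|h_P-1|<\delta_0$ on the sphere. Average $h_P$ over rotations, with a smooth probability density supported within distance $\e$ of the identity, and add $\e|\cdot|$. The resulting integrand $G_\e$ satisfies (B) for all small $\e$, by Corollary~\ref{area}. Its ellipticity ratio tends to infinity as $\e\to0$. Indeed $\int_{S^2}\tr D^2G_\e=2\int_{S^2}G_\e$, so $\lambda_-$ stays bounded. If the ratio were bounded along a sequence, so would be $\lambda_+$, and $h_P$ would be $C^1$ away from the origin, which is false.

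For each fixed $G$ as in Theorem~\ref{main}, part (i) and the interior estimates for Lipschitz graphs give the curvature estimate
$$
|S|\leq C(G)/d
$$
on all stable $G$-minimal surfaces, with no area bound. The constant $C(G)$ depends on the derivatives of $G$, whereas the constant $c$ in part (i) does not.

The field $Y$ in Lemma~\ref{limstab} parametrizes the surface whose support function is $\varphi$, and (\ref{form}) is the analogue of a Minkowski mixed volume. For the area, the idea of reading stability on the Gauss map goes back to Schwarz, and this parametrization is used by Montiel and Ros \cite{MR} to study Jacobi fields. What matters here is that it lets us transfer a variation between surfaces which are critical for different integrands.

Finally, our constants come from a contradiction argument, and we obtain no numerical value for $\delta_0$.

\section{The higher-dimensional case: integrands with bounded ellipticity}

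In higher dimensions some restriction on the integrand is necessary, as the entire anisotropic minimal graphs of Mooney and Yang \cite{MY} in $\R^5$ show. The degree argument of Section~\ref{plane} is no longer available, and we assume instead, for some $\Lambda\geq1$,

\medskip
\noindent (F2) $\Lambda^{-1}|\zeta|^2\leq D^2F(\nu)\zeta\cdot\zeta\leq\Lambda|\zeta|^2$ for all unit vectors $\nu$ and all $\zeta\perp\nu$.

\medskip
\noindent The constant $\Lambda$ is arbitrary, so (F2) does not force $F$ to be $C^2$-close to the area.

\begin{thm}\label{high}
Let $N=4$ or $N=5$. For every $\Lambda\geq1$ there is $\delta>0$ such that {\rm (B)} holds for every integrand $F$ which satisfies {\rm (F2)} and $|F-1|<\delta$ on the unit sphere.
\end{thm}

\noindent{\bf Proof.} We use the fact that the area satisfies (B), which is due to Chodosh and Li \cite{CL1} for $N=4$ and to Chodosh, Li, Minter and Stryker \cite{CLMS} for $N=5$. The proof of Theorem~\ref{main}\,(ii) is valid in any dimension, so it is enough to prove that $\rho_\theta\geq c\,d$, with $\theta=1/10$. If this fails for all $\delta$ and $c$, the doubling procedure gives integrands $F_k$ which satisfy (F2) and tend uniformly to $1$ on the sphere, and stable $F_k$-minimal hypersurfaces $\Sigma_k$ which satisfy (\ref{pick}).

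\smallskip
\noindent{\bf Step 1: the limit hypersurface.} By (F2), the equations (\ref{eq}) of the local graphs are elliptic on $\{|p|\leq1/5\}$, uniformly in $k$. As in \cite{O}, the De Giorgi--Nash theorem, applied to the derivatives of the graph functions, gives uniform interior $C^{1,\alpha}$ bounds. Together with Step~1 of the proof of Theorem~\ref{C1}, this yields the conclusion of that theorem. The dimension played no other role in Lemma~\ref{compact}. We obtain a complete minimal hypersurface $\Sigma$ with bounded shape operator, together with maps $\Psi_k$. By (\ref{pick}), $\Sigma$ is not a hyperplane.

\smallskip
\noindent{\bf Step 2: the limit inequality.} Let $Y\in C_c^\infty(\Sigma;\R^N)$ and $Y_k=Y\circ\Psi_k^{-1}$. By (\ref{Q}) and (F2),
$$
0\leq Q_{F_k}(Y_k)\leq\int_{\Sigma_k}\Lambda|\tau(Y_k)|^2+2\,DF_k(\nu_k)\cdot n_2(Y_k)\; .
$$
By convexity, $DF_k$ converges to the identity uniformly on the sphere. Since $X_k\circ\Psi_k\to X$ in $C^1$, the right-hand side tends to
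$$
\int_\Sigma\Lambda|\tau(Y)|^2+2\,\nu\cdot n_2(Y)=Q_{|\cdot|}(Y)+(\Lambda-1)\int_\Sigma|\tau(Y)|^2\; .
$$
Given $\varphi\in C_c^\infty(\Sigma)$ and $\e>0$, we choose
$$
Y=\varphi\nu+(S^2+\e)^{-1}S\,\nabla\varphi\; .
$$
By (\ref{tau}), $\tau(Y)=\e(S^2+\e)^{-1}\nabla\varphi$. This field is bounded by $|\nabla\varphi|$. As $\e\to0$, it converges pointwise to $\Pi\nabla\varphi$, where $\Pi$ is the orthogonal projection on $\ker S$. Therefore
\begin{equation}\label{weak}
\int_\Sigma|S|^2\varphi^2\leq\int_\Sigma|\nabla\varphi|^2+(\Lambda-1)\int_\Sigma|\Pi\nabla\varphi|^2\; .
\end{equation}

\smallskip
\noindent{\bf Step 3: removing the last term.} This is done with the following lemma.

\begin{lemma}\label{cyl}
Let $\Sigma$ be a complete minimal hypersurface of $\R^4$ or $\R^5$, with bounded shape operator, which is not a hyperplane. There is a linear subspace $V$ of $\R^N$, possibly $\{0\}$, such that $\nu\perp V$ everywhere and $\ker S=V$ almost everywhere.
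\end{lemma}

If $V=\{0\}$, then (\ref{weak}) says that $\Sigma$ is stable. Otherwise the constant vector fields in $V$ are tangent to $\Sigma$, and their flows identify $\Sigma$ isometrically with $\Sigma'\times V$, where $\Sigma'=X^{-1}(V^\perp)$. In (\ref{weak}), we take $\varphi(y,z)=\psi(y)\eta(z/L)$, with $\psi\in C_c^\infty(\Sigma')$, $\eta\in C_c^\infty(V)$ and $\int\eta^2=1$. Dividing by $L^{\dim V}$ and letting $L\to+\infty$, we get
$$
\int_{\Sigma'}|S|^2\psi^2\leq\int_{\Sigma'}|\nabla\psi|^2\; .
$$
Integrating this inequality over the slices $\Sigma'\times\{z\}$ shows again that $\Sigma$ is stable. In both cases we contradict \cite{CL1,CLMS}.\sn

\medskip
\noindent{\bf Proof of Lemma~\ref{cyl}.} Since $\Sigma$ is real analytic, the rank of $S$ equals its maximum $r$ on an open set $U$ of full measure. We have $r\geq2$, because $S$ is trace free and not identically zero. It is enough to find a subspace $V$ of dimension $N-1-r$ such that $\nu\perp V$. Indeed, differentiating this relation gives $V\subset\ker S$, with equality on $U$.

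If $r=N-1$, we take $V=\{0\}$.

If $r=2$, we use the theorem of Dajczer, Kasioumis, Savas-Halilaj and Vlachos \cite{DKSV}. It states that a complete minimal submanifold of dimension $m$ of a Euclidean space, whose index of relative nullity is everywhere at least $m-2$, and on which the Omori--Yau maximum principle for the Laplacian holds, is a cylinder over a minimal surface. This principle holds here because the Ricci curvature of $\Sigma$ is bounded. We take for $V$ the Euclidean factor.

There remains the case $N=5$, $r=3$. On $U$, $\ker S$ is locally spanned by a smooth unit field $T$. By the completeness of the leaves of minimal relative nullity \cite[Chapter~7]{DT}, the integral curves of $T$ are entire straight lines contained in $U$, along which $\nu$ is constant. Fix $y\in U$. The three-dimensional space $E=\{\nu,T\}^\perp$ is constant along the line through $y$. Let $S(t)$ be the restriction of $S$ to $E$ at time $t$ on this line. It is symmetric, trace free and invertible.

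Set $C=-dT(y)|_E$. It maps $E$ into itself, because $|T|=1$ and $\nu\cdot dT=-T\cdot d\nu=0$. The flow of $T$ changes $X$ into $X+tT$ and preserves $\nu$. Differentiating this statement, we get
$$
S(t)\,(\mathrm{Id}-tC)=S(0)\quad\hbox{for all }t\in\R\; .
$$
Hence $C$ has no non-zero real eigenvalue. As $\dim E=3$, zero is an eigenvalue.

If the two other eigenvalues were not real, $(\mathrm{Id}-tC)^{-1}$ would converge, as $t\to+\infty$, to a projection of rank one. Then $S(t)$ would converge to a symmetric, trace-free operator of rank one, which is impossible. So $C$ is nilpotent and $S(t)=S(0)(\mathrm{Id}+tC+t^2C^2)$. Since $S$ is bounded, $C=0$.

Thus $T$ is equal to a constant vector $T_0$ on some open set. By analyticity $\nu\cdot T_0=0$ on $\Sigma$, and we take $V=\R T_0$.\sn

\end{document}
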